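\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Sharp error estimates of piecewise polynomial collocation of arbitrary degree for nonlocal problems with weakly singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the nonlocal problem
$$\int_\Omega\frac{u(x)-u(y)}{|x-y|^\gamma}\,dy=f(x)$$
on an interval with Dirichlet data, Chen, Qi, Shi and Wu showed that linear and quadratic collocation on uniform meshes converge with rates $\Oh(h)$ and $\Oh(h^3)$. They conjectured the rate $\Oh(h^k)$ for odd degree $k$ and $\Oh(h^{k+1})$ for even $k$. We prove this conjecture for every $k$, on uniformly refined meshes of polytopes in every dimension $d$, and for all $0\le\gamma<d$. The nodal error is constant to leading order. On an interval we compute the constant, which shows that the rates are exact.

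We also determine what happens on general quasi-uniform meshes. For even $k$ the conjectured rate fails there: the sharp rate is $h^{k+1-\gamma}$ if $d=1$ and $h^k$ if $d=2$, and for $d\ge3$ the collocation matrix can be singular on arbitrarily fine meshes. A necessary and sufficient condition on $(d,k)$ is given for solvability on all fine quasi-uniform meshes.
\end{abstract}

\noindent\textbf{Key words.} Nonlocal problems, weakly singular kernels, high-order collocation, Newton--Cotes rules, sharp convergence rates

\noindent\textbf{AMS subject classifications.} 65R20, 45E10, 65D32

\section{Introduction}

This paper concerns collocation by continuous piecewise polynomials of degree $k\ge1$ for the nonlocal problem
\begin{equation}\label{model}
Lu(x):=\int_\Omega\frac{u(x)-u(y)}{|x-y|^\gamma}\,dy=f(x),\qquad x\in\Omega\subset\R^d,\quad 0\le\gamma<d,
\end{equation}
where the values of $u$ on $\partial\Omega$ are given. Equations of this type describe steady nonlocal diffusion \cite{AMRT,TWW}.

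Problem \eqref{model} resembles a Fredholm equation of the second kind, but the standard collocation theory \cite{Atk97} does not apply, because $L$ annihilates constants. In the discrete problem the constant is fixed only through the basis functions of the boundary nodes, whose supports shrink with the mesh size $h$. The inverse of the collocation matrix is therefore unbounded as $h\to0$.

Chen, Qi, Shi and Wu \cite[Theorems 4.2 and 4.6]{CQSW} treated uniform meshes of an interval. They obtained the rate $\Oh(h)$ for $k=1$ and $\Oh(h^3)$ for $k=2$, and observed the same rates numerically on a polygon. In \cite[Section 6]{CQSW} they conjectured that the optimal rate for general $k$ is $\Oh(h^\kappa)$, where
\begin{equation}\label{kappa}
\kappa=k\quad\text{for odd }k,\qquad \kappa=k+1\quad\text{for even }k.
\end{equation}
Later work covers linear collocation on graded meshes \cite{CMSW}, quadratic collocation for the time-dependent problem \cite{CCNW}, and quadratic collocation for a model with a volume constraint \cite{CSY}. The analyses of \eqref{model} in \cite{CQSW,CMSW} rest on diagonal dominance. This argument does not extend to general $k$: already for $\gamma=0$ the off-diagonal entries are multiples of the Newton--Cotes weights, which have both signs for $k=8$ and $k\ge10$. To our knowledge the conjecture has been open for all $k\ge3$.

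We prove the conjecture in every dimension (Theorem \ref{thm:uniform}) and identify the leading term of the error on an interval (Theorem \ref{thm:constant}). We then ask whether the uniformity of the mesh can be dropped. For even $k$ it cannot, not even for quadratic elements on an interval (Theorems \ref{thm:1d} and \ref{thm:dichotomy}, Example \ref{ex:2d}). The maximum norm rates for smooth solutions are as follows, and each of them is attained.
\begin{center}
\begin{tabular}{lcc}
\toprule
mesh & odd $k$ & even $k$\\
\midrule
uniform, any $d$ & $h^k$ & $h^{k+1}$\\
quasi-uniform, $d=1$ & $h^k$ & $h^{k+1-\gamma}$\\
quasi-uniform, $d=2$ & $h^k$ & $h^k$\\
quasi-uniform, $d=3$ & $h^k$ & the matrix can be singular\\
\bottomrule
\end{tabular}
\end{center}

The proof splits the error into a constant and a remainder. The remainder is stable in a mesh-dependent $L^1$ norm, whatever the signs of the weights, and the constant is found by integrating the equation over $\Omega$. For even $k$ the leading interpolation error is odd on each mesh cell. We show that the discrete operator preserves this oddness up to one more power of $h$, and this gives the additional order.

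Several ingredients are classical. We use the iterated solution of Sloan \cite{Sloan}, Doeblin's minorization argument for Markov operators, and the alternation argument behind the Newton--Cotes error formula \cite[Chapter 7]{IK}. The cancellation of even-degree interpolation errors on symmetric pairs of triangles is known for uniquely solvable equations from Chien \cite{Chien} and Atkinson \cite[Chapter 5]{Atk97}, and a reflection argument for $k=2$ appears in \cite[Section 3]{CQSW}.

Section 2 defines the meshes and the scheme. Section 3 estimates the integral operator and the truncation error. The convergence theorems and the counterexamples are proved in Section 4. Section 5 compares the error constants with the computations in \cite{CQSW}, and Section 6 records what remains open.

\section{Collocation method and numerical schemes}

Let $\Omega$ be a bounded polytopal domain with Lipschitz boundary, with $\Omega=(a,b)$ if $d=1$. Put
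$$Kv(x)=\int_\Omega\frac{v(y)}{|x-y|^\gamma}\,dy,\qquad D=K1,\qquad T=D^{-1}K,$$
so that $L=D-K$. The operator $K$ maps bounded functions to continuous ones, and $D$ is bounded above and below on $\overline\Omega$ by positive constants. We have $T1=1$, and by symmetry of the kernel
\begin{equation}\label{sym}
\int_\Omega D\,Tv=\int_\Omega Kv=\int_\Omega Dv .
\end{equation}
The data in \eqref{model} must be compatible; for example, \eqref{sym} forces $\int_\Omega f=0$. As in \cite{CQSW,CMSW}, we assume that they come from a solution $u\in C(\overline\Omega)$.

We write $s=d-\gamma$ and $\theta=\min\{1,s\}$, except that $\theta=1/2$ in the borderline case $s=1<d$. In particular, $\theta=1-\gamma$ for $d=1$.

\subsection{Meshes and norms}

We use conforming meshes of closed simplices $\tau$, with diameters $h_\tau$ and $h=\max h_\tau\le1$. It is always assumed that
\begin{equation}\label{mesh}
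|\tau|\ge\sigma^{-1}h_\tau^d,\qquad h_\tau\le\sigma\big(h_{\tau'}+\dist(\tau,\tau')\big)\quad\text{for all elements }\tau,\tau',
\end{equation}
with a fixed $\sigma$. For $d=1$ this means that neighboring elements have comparable lengths, so graded meshes are allowed. Let $\Omega_h$ be the union of the elements that meet $\partial\Omega$. A family of meshes is \emph{quasi-uniform} if $|\tau|/h^d$ is bounded below. Then \eqref{mesh} holds and $|\Omega_h|$ is comparable to $h$.

\emph{Uniform} meshes are defined as follows. The hyperplanes $\xi_i\in\Z$ and $\xi_i-\xi_j\in\Z$ ($i\ne j$) cut $\R^d$ into the simplices of the Freudenthal--Kuhn triangulation. Fix a coarse triangulation of $\Omega$ and number its vertices. For a coarse simplex $M$, let $A_M$ be the affine map that takes $0,e_1,e_1+e_2,\dots,e_1+\dots+e_d$ to the vertices of $M$ in increasing order. The image of the Freudenthal--Kuhn triangulation under $\xi\mapsto A_M(\xi/N)$ divides $M$ into $N^d$ simplices. Together these form a conforming quasi-uniform mesh with $h$ comparable to $1/N$; see \cite{EG}. For $d=1$ this includes the equidistant mesh. For $d=2$ each coarse triangle is cut into $N^2$ congruent triangles.

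Positive constants $C,c,h_0$ may depend on $\Omega,\gamma,k,\sigma$ and the coarse triangulation. In estimates for a given smooth $u$, the constant $C$ may also depend on $u$.

Let $X$ be the space of functions that are continuous on each element, with jumps allowed between elements. For $v\in X$ set
$$\|v\|_*=\sum_\tau|\tau|\,\|v\|_{L^\infty(\tau)},\qquad |v|_*=\sum_\tau|\tau|\osc_\tau v,\qquad \bar v=\frac1{|\Omega|}\int_\Omega v .$$
Then $\|v\|_{L^1}\le\|v\|_*\le\|v\|_{L^1}+|v|_*$.

\subsection{Collocation method for the nonlocal model}

Let $V_h$ be the space of continuous piecewise polynomials of degree at most $k$. Its nodes $x_i$ are the points whose barycentric coordinates in an element are multiples of $1/k$. The scheme is to find $u_h\in V_h$ with
\begin{equation}\label{scheme}
Lu_h(x_i)=f(x_i)\quad\text{for }x_i\in\Omega,\qquad u_h(x_i)=u(x_i)\quad\text{for }x_i\in\partial\Omega .
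\end{equation}
For $k=1,2$ on an equidistant mesh these are the two schemes of \cite{CQSW}.

Let $\Pi$ be elementwise Lagrange interpolation on $X$. Let $\Pi^0$ be the same operator with the values at nodes on $\partial\Omega$ replaced by zero. Both are bounded in $L^\infty(\tau)$ uniformly in $\tau$. Since $\Pi^0$ reproduces constants outside $\Omega_h$,
\begin{equation}\label{interp}
\|(\Pi^0-I)v\|_*\le C|v|_*+C\sum_{\tau\subset\Omega_h}|\tau|\,\|v\|_{L^\infty(\tau)} .
\end{equation}
Throughout the paper,
$$r=u-\Pi u,\qquad \beta=1-\Pi^01,\qquad H=\Pi^0T .$$
Thus $Kr$ is the truncation error. The function $\beta$ is the sum of the boundary basis functions; it is uniformly bounded and supported in $\Omega_h$.

\section{Truncation error for the weakly singular integral}

\subsection{Some technical lemmas}

For a fixed $R$, for $0<t\le R$, and for any slab $S\subset\R^d$ of width $t$,
\begin{equation}\label{slab}
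\int_{S\cap\{|z|\le R\}}\frac{dz}{|z|^{\gamma}}+\gamma\int_{|z|\le R}\frac{\min\{t,|z|\}}{|z|^{\gamma+1}}\,dz\le Ct^\theta .
\end{equation}
This is clear for $\gamma=0$. For $\gamma>0$, the ball $|z|\le t$ contributes at most $Ct^s$, and a shell $\rho\le|z|\le2\rho$ with $\rho\ge t$ contributes at most $Ct\rho^{s-1}$. Summing over dyadic shells gives \eqref{slab}. Since $\Omega_h$ is covered by a fixed number of slabs of width $2h$, we obtain
\begin{equation}\label{Kbeta}
\sup_{x\in\overline\Omega}\int_{\Omega_h}|x-y|^{-\gamma}dy\le Ch^\theta,\qquad \|K\beta\|_\infty\le Ch^\theta .
\end{equation}

\begin{lemma}\label{lem:D}
We have $\osc_\tau D\le Ch^\theta$ for every element $\tau$, and $|D|_*\le Ch$.
\end{lemma}
\begin{proof}
Write $D(x)=\int_{\Omega-x}|z|^{-\gamma}dz$. The sets $\Omega-x$ and $\Omega-x'$ differ only within distance $|x-x'|$ of $\partial\Omega-x$, so \eqref{slab} gives the first bound. Next, with $\mathbf n$ the outer normal,
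$$|\nabla D(x)|=\Big|\int_{\partial\Omega}|x-y|^{-\gamma}\mathbf n(y)\,dS_y\Big|\le C\dist(x,\partial\Omega)^{\theta-1}.$$
Hence the elements at distance at least $h$ from $\partial\Omega$ contribute at most $Ch\int_\Omega\dist(x,\partial\Omega)^{\theta-1}dx\le Ch$ to $|D|_*$. The other elements have total volume $\Oh(h)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
For $v\in X$,
$$\|Tv\|_*\le C\|v\|_*,\qquad |Tv|_*+\|(\Pi^0-I)Tv\|_*\le Ch^\theta\|v\|_* .$$
\end{lemma}
\begin{proof}
By Lemma \ref{lem:D} and \eqref{interp}, it suffices to show that
\begin{equation}\label{Kest}
\|Kv\|_*\le C\|v\|_*,\qquad |Kv|_*+\sum_{\tau\subset\Omega_h}|\tau|\,\|Kv\|_{L^\infty(\tau)}\le Ch^\theta\|v\|_* .
\end{equation}
By the triangle inequality we may assume that $v$ is supported in one element $\tau'$ and that $\|v\|_\infty=1$. Then $\|v\|_*=|\tau'|$ and $\|Kv\|_\infty\le Ch_{\tau'}^s\le Ch^\theta$.

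By \eqref{mesh}, the elements with $\dist(\tau,\tau')\le h_{\tau'}$ lie in a ball of radius $Ch_{\tau'}$. Their total volume is at most $C|\tau'|$, so they contribute at most $Ch^\theta|\tau'|$ to each sum in \eqref{Kest}.

Every other element satisfies $h_\tau\le2\sigma\dist(\tau,\tau')$, so $|x-y|$ is comparable to $\dist(\tau,\tau')$ for all $x\in\tau$, $y\in\tau'$. With a fixed $y_0\in\tau'$, this gives
$$|\tau|\,\|Kv\|_{L^\infty(\tau)}\le C|\tau'|\int_\tau\frac{dx}{|x-y_0|^{\gamma}},\qquad
|\tau|\osc_\tau Kv\le C\gamma|\tau'|\int_\tau\frac{\min\{h,|x-y_0|\}}{|x-y_0|^{\gamma+1}}\,dx .$$
Summing over $\tau$ and using \eqref{slab} and \eqref{Kbeta}, we obtain \eqref{Kest}.
\end{proof}

\begin{lemma}\label{lem:doeblin}
For $v\in C(\overline\Omega)$, $\|v-\bar v\|_{L^1}\le C\|Lv\|_{L^1}$.
\end{lemma}
\begin{proof}
We may assume $\bar v=0$. The kernel is at least $c=(\operatorname{diam}\Omega)^{-\gamma}$, and subtracting $c$ from it does not change $Kv$. Hence $\|Kv\|_{L^1}\le\int_\Omega(D-c|\Omega|)|v|$, and
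$\|Lv\|_{L^1}\ge\|Dv\|_{L^1}-\|Kv\|_{L^1}\ge c|\Omega|\,\|v\|_{L^1}$.
\end{proof}

The only sign information that we need concerns the basis polynomial of an endpoint. Put
$$\ell(t)=\prod_{j=1}^k\Big(1-\frac{kt}{j}\Big),\quad \pi(t)=\prod_{j=0}^k\Big(t-\frac jk\Big),\quad
\omega_k=\int_0^1\ell\,dt,\quad \nu_k=\int_0^1t^{\kappa-k}\pi\,dt .$$
Note that $t\ell(t)=(-k)^k\pi(t)/k!$ and $\pi(1-t)=(-1)^{k+1}\pi(t)$.

\begin{lemma}\label{lem:signs}
With all integrals taken over $(0,1)$, the following hold.
\begin{enumerate}
\item[(a)] For all $k$, $\int(1-2t)\ell>0$, and $\int(1-t)^j\ell>0$ for $j=0,1,\dots$.
\item[(b)] For odd $k$, the integrals $\int t\ell$, $\int t^2\ell$ and $\int t(1-t)\ell$ are positive.
\item[(c)] For even $k$, $\int t\ell=0$, and $\int t^j\ell<0$ for $j\ge2$.
\end{enumerate}
In particular, $\omega_k>0$ and $\nu_k<0$.
\end{lemma}
\begin{proof}
The function $g(t)=t\ell(t)$ has sign $(-1)^j$ on $(j/k,(j+1)/k)$, and
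$$g\Big(t+\frac1k\Big)=-\frac{t+1/k}{1-t}\,g(t).$$
The quotient is less than one when $t+1/k\le1/2$. Pairing each negative arch of $g$ with the preceding positive one, we find that $Q(t)=\int_0^tg>0$ for $0<t\le1/2$. For a polynomial $\phi$, put
$$\psi(t)=\frac{\phi(t)}t-(-1)^k\frac{\phi(1-t)}{1-t}.$$
By symmetry, and because $Q(t)=\Oh(t^2)$,
$$\int_0^1\phi\,\ell=\int_0^{1/2}g\psi=Q(\tfrac12)\psi(\tfrac12)-\int_0^{1/2}Q\psi' .$$
This is positive if $\psi$ is nonnegative, nonincreasing and not identically zero on $(0,1/2]$. In (a), the functions $\psi$ are
$$(1-2t)\Big(\frac1t+\frac{(-1)^k}{1-t}\Big)\qquad\text{and}\qquad\frac{(1-t)^{j+1}-(-1)^kt^{j+1}}{t(1-t)},$$
and both have these properties. In (b), $\psi$ equals $2$, $1$ and $1$. In (c), $-\psi=(1-t)^{j-1}-t^{j-1}$, which vanishes for $j=1$ and has these properties for $j\ge2$.
\end{proof}

\subsection{Truncation error for even degree on uniform meshes}

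In this subsection the mesh is uniform. Fix a coarse simplex $M$, and let $Y=[0,1]^d$. For $m\in\Z^d$ define the cell $Y_m=A_M((m+Y)/N)$, with center $y_m$. Let $\I$ be the set of $m$ for which $Y_m$ lies in the interior of $M$. Each such cell is a union of $d!$ elements and contains no boundary node. For a function $g$ on $Y_m$ and a function $\rho$ on $Y$, write
$$g_m(\xi)=g\big(A_M((m+\xi)/N)\big),\qquad (J\rho)(\xi)=\rho(1-\xi_1,\dots,1-\xi_d),\qquad \xi\in Y.$$
Let $\W_M$ consist of those $g\in X$, extended by zero outside $\Omega$, with $g_m=0$ for $m\notin\I$ and $Jg_m=-g_m$ for $m\in\I$. We give it the norm
$$[g]=\max_m\|g_m\|+N^{1-d}\sum_{m\in\Z^d}\sum_{i=1}^d\|g_{m+e_i}-g_m\|,\qquad \|\cdot\|=\|\cdot\|_{L^\infty(Y)} .$$
Let $\W$ be the direct sum of the spaces $\W_M$, with the sum of these norms. The triangulation of $Y$ and its nodes are invariant under the reflection $J$, and each $g\in\W$ has mean zero on every cell. Together with Lemma \ref{lem:D}, this shows that for $g\in\W$
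\begin{equation}\label{Wfacts}
\Pi^0g\in\W,\qquad[\Pi^0g]\le C[g],\qquad\int_\Omega g=0,\qquad\Big|\int_\Omega Dg\Big|\le Ch[g].
\end{equation}

\begin{lemma}\label{lem:parity}
Let $g\in\W$ with $[g]\le1$. Then $\|Kg\|_\infty\le Ch^\theta$, and $Tg=\tilde g+p$, where $\tilde g\in\W$ and
$$[\tilde g]\le Ch^\theta,\qquad\|p\|_*\le Ch,\qquad\|(\Pi^0-I)p\|_*\le Ch^{1+\theta}.$$
\end{lemma}
\begin{proof}
We may assume that $g\in\W_M$. We may also assume $\gamma>0$, since otherwise $Kg=0$. Regard $Kg$ as a continuous function on $\R^d$, and let $B$ be the linear part of $A_M$. Then
\begin{equation}\label{conv}
(Kg)_m=N^{-s}\sum_nK_ng_{m-n},\qquad K_n\rho(\xi)=|\det B|\int_Y\frac{\rho(\eta)\,d\eta}{|B(n+\xi-\eta)|^\gamma}.
\end{equation}
We use this only for cells that meet $\overline\Omega$, so all sums over $n$ may be restricted to $|n|\le CN$. Write $\langle n\rangle=1+|n|$. If $\rho$ has mean zero, we may subtract from the kernel its value at $\eta=0$ when $|n|$ is large. This gives, for all $n$,
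\begin{equation}\label{Kn}
\|K_n\rho\|\le C\langle n\rangle^{-\gamma-1}\|\rho\|,\qquad\osc_YK_n\rho\le C\langle n\rangle^{-\gamma-2}\|\rho\| .
\end{equation}
Moreover,
\begin{equation}\label{sums}
N^{-s}\sum_{|n|\le CN}\langle n\rangle^{-\gamma}\le C,\qquad N^{-s}\sum_{|n|\le CN}\langle n\rangle^{-\gamma-1}\le Ch^\theta .
\end{equation}
The bound on $\|Kg\|_\infty$ follows.

\emph{The odd part.} Define $G\in\W_M$ by $G_m=\frac12(I-J)(Kg)_m$ for $m\in\I$. We claim that $[G]\le Ch^\theta$. For pairs with $m,m+e_i\in\I$, take differences in \eqref{conv} and use \eqref{Kn}, \eqref{sums} and $[g]\le1$. There are only $\Oh(N^{d-1})$ pairs with exactly one index in $\I$, and for them the bound on $\|Kg\|_\infty$ suffices.

Now set $\tilde g_m=G_m/D(y_m)$ for $m\in\I$. By Lemma \ref{lem:D}, $N^{1-d}\sum_{m\in\I}\osc_{Y_m}D\le C$. Therefore
\begin{equation}\label{oddpart}
[\tilde g]\le Ch^\theta,\qquad\|D^{-1}G-\tilde g\|_*\le Ch^{1+\theta}.
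\end{equation}

\emph{The remainder.} Put $P=Kg-G$, so that $\|P\|_\infty\le Ch^\theta$. A change of variables shows that $JK_n=K_{-n}J$. Since $Jg_m=-g_m$ for all $m$, and $g_m=0$ for $m\notin\I$, we get
$$P_m=\begin{cases}\frac12N^{-s}\sum_nK_n(g_{m-n}-g_{m+n}),&m\in\I,\\[2pt] N^{-s}\sum_nK_n(g_{m-n}-g_m),&m\notin\I.\end{cases}$$
Telescoping along a lattice path gives $N^{-d}\sum_m\|g_{m+n}-g_m\|\le Ch|n|$. Summing over the cells that meet $\overline\Omega$ and using \eqref{Kn} and \eqref{sums}, we find
$$N^{-d}\sum_m\|P_m\|\le Ch,\qquad N^{-d}\sum_m\osc_YP_m\le Ch^{1+\theta}.$$
An element $\tau$ either lies in a cell with $m\in\I$, or is covered by the cells with $m\notin\I$ that meet it. In the second case $P=Kg$ on $\tau$. As $Kg$ is continuous and $\tau$ is connected, $\osc_\tau P$ is then at most the sum of the oscillations over these cells. Each cell meets a bounded number of elements, so
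$$\|P\|_*\le Ch,\qquad|P|_*\le Ch^{1+\theta}.$$
By \eqref{interp} and Lemma \ref{lem:D},
$$\|(\Pi^0-I)D^{-1}P\|_*\le C|P|_*+C\big(|D|_*+|\Omega_h|\big)\|P\|_\infty\le Ch^{1+\theta}.$$
In view of \eqref{oddpart}, the function $p=D^{-1}P+(D^{-1}G-\tilde g)$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:trunc}
Let the mesh be uniform, $k$ even and $u\in C^{k+2}(\overline\Omega)$. Then
\begin{equation}\label{trunc1}
\|Kr\|_\infty\le Ch^{k+1+\theta},\qquad\Big|\int_\Omega Dr\Big|\le Ch^{k+2}.
\end{equation}
Moreover, with $n_0=\lceil1/\theta\rceil$,
\begin{equation}\label{trunc2}
\|H^{n_0}r\|_*+\sum_{j=0}^{n_0-1}\Big|\int_\Omega TH^jr\Big|\le Ch^{k+2},\qquad
\Big|\int_\Omega D(H^{n_0}r-r)\Big|\le Ch^{k+2+\theta}.
\end{equation}
\end{theorem}
\begin{proof}
For each $M$ and each $m\in\I$, define $r_0$ on $Y_m$ by
$$r_0=\sum_{|\alpha|=k+1}\frac{\partial^\alpha u(y_m)}{\alpha!}\,(I-\Pi)(x-y_m)^\alpha,$$
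and set $r_0=0$ elsewhere. Since $k+1$ is odd, $r_0\in\W$. The coefficients change by $\Oh(h)$ between adjacent cells, so $[r_0]\le Ch^{k+1}$. The difference $p_0=r-r_0$ is $\Oh(h^{k+2})$ on these cells. It is $\Oh(h^{k+1})$ on the rest of $\Omega$, which lies within distance $Ch$ of the coarse facets. Hence $\|p_0\|_*\le Ch^{k+2}$, and $\|Kp_0\|_\infty\le Ch^{k+1+\theta}$ by \eqref{slab}. Lemma \ref{lem:parity} and \eqref{Wfacts} now give \eqref{trunc1}.

We show by induction that, for $0\le j\le n_0$,
\begin{equation}\label{induct}
H^jr=r_j+p_j,\qquad r_j\in\W,\quad[r_j]\le Ch^{k+1+j\theta},\quad\|p_j\|_*\le Ch^{k+2}.
\end{equation}
Given \eqref{induct}, apply Lemma \ref{lem:parity} to $r_j$ and Lemma \ref{lem:smooth} to $p_j$. This gives $TH^jr=\tilde r_j+q_j$, with $\tilde r_j\in\W$ and
$$[\tilde r_j]\le Ch^{k+1+(j+1)\theta},\qquad\|q_j\|_*\le Ch^{k+2},\qquad\|(\Pi^0-I)q_j\|_*\le Ch^{k+2+\theta}.$$
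We may therefore take $r_{j+1}=\Pi^0\tilde r_j$ and $p_{j+1}=\Pi^0q_j$.

Since $n_0\theta\ge1$ and $\int_\Omega\tilde r_j=0$, the first bound in \eqref{trunc2} follows. By \eqref{sym} and \eqref{Wfacts},
$$\int_\Omega D(H^{j+1}r-H^jr)=\int_\Omega D(\Pi^0-I)(\tilde r_j+q_j)=\Oh(h^{k+2+\theta}).$$
Summing over $j<n_0$ gives the second bound.
\end{proof}

\section{Global convergence rate for the nonlocal problem}

\subsection{Stability and convergence on general meshes}

The error will be expressed through pairs $(w,g)\in C(\overline\Omega)\times X$ that satisfy
\begin{equation}\label{pair}
w=T(\Pi^0w+g).
\end{equation}
Substitution shows that if $(w,g)$ satisfies \eqref{pair} and $v\in X$, then so does
\begin{equation}\label{shift}
(w+Tv,\ g+v-Hv).
\end{equation}
The next lemma takes the place of the discrete maximum principle.

\begin{lemma}\label{lem:core}
For $h\le h_0$, every solution of \eqref{pair} satisfies
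$$\Big|\int_\Omega Dg\Big|\le Ch^\theta\big(\|g\|_*+|\bar w|\big),\qquad\|w\|_\infty\le C\big(\|Kg\|_\infty+|\bar w|\big).$$
\end{lemma}
\begin{proof}
Put $q=(\Pi^0-I)w$. By \eqref{pair} and Lemma \ref{lem:smooth},
\begin{equation}\label{q}
|w|_*+\|q\|_*\le Ch^\theta\big(\|w\|_*+\|g\|_*\big).
\end{equation}
Equation \eqref{pair} can be written as $Lw=K(q+g)$. Lemma \ref{lem:doeblin} and \eqref{q} therefore give
$$\|w\|_*\le\|w\|_{L^1}+|w|_*\le C\big(|\bar w|+\|g\|_*\big)+Ch^\theta\|w\|_* .$$
For small $h$ it follows that $\|w\|_*\le C(|\bar w|+\|g\|_*)$. Integrating $Lw=K(q+g)$ and using \eqref{sym}, we get $\int_\Omega Dg=-\int_\Omega Dq$. With \eqref{q}, this proves the first assertion.

Splitting the kernel at $|x-y|=\delta$ gives
$$\|T\Pi^0w\|_\infty\le C\delta^s\|w\|_\infty+C\delta^{-\gamma}\|w\|_* .$$
With a small fixed $\delta$ we conclude that $\|w\|_\infty\le C(|\bar w|+\|g\|_\infty)$ for every solution of \eqref{pair}. Apply this to $(w-Tg,Hg)$, which is \eqref{shift} with $v=-g$. The second assertion follows.
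\end{proof}

The boundary data determine the constant part of the solution when
\begin{equation}\label{B}
\int_\Omega D\beta\ge c_0|\Omega_h|
\end{equation}
for a fixed $c_0>0$. To verify this, say that an element $\tau$ has \emph{type} $j$ if $\tau\cap\partial\Omega$ is a single face $F$ of $\tau$ of dimension $j$, where $0\le j\le d-1$. Let $t$ be the sum of the barycentric coordinates of the vertices outside $F$. Comparing nodal values shows that $\beta=\ell(t)$ on $\tau$. Hence the mean value of $\beta$ on $\tau$ is
\begin{equation}\label{mu}
\mu_j=\frac{\int_0^1\ell(t)\,t^{d-j-1}(1-t)^j\,dt}{\int_0^1t^{d-j-1}(1-t)^j\,dt}.
\end{equation}
By Lemma \ref{lem:signs}(a), $\mu_{d-1}>0$. For small $h$, an element of $\Omega_h$ has a type unless it lies within distance $Ch$ of a $(d-2)$-dimensional face of $\Omega$. The elements of $\Omega_h$ without a type thus have total volume $\Oh(h^2)$.

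\begin{lemma}\label{lem:B}
Condition \eqref{B} holds for all small $h$ in each of the following cases:
\begin{enumerate}
\item[(a)] $d\le2$ or $k=1$;
\item[(b)] the meshes are quasi-uniform and $\mu_0,\dots,\mu_{d-1}\ge0$;
\item[(c)] the meshes are uniform.
\end{enumerate}
\end{lemma}
\begin{proof}
Every element of $\Omega_h$ touches an element that has a facet on $\partial\Omega$. By \eqref{mesh}, the latter elements therefore have total volume at least $c|\Omega_h|$. Replacing $D$ by one of its values on each element changes $\int_\Omega D\beta$ by $\Oh(h^\theta|\Omega_h|)$. So \eqref{B} follows if, apart from elements of total volume $o(|\Omega_h|)$, the mean of $\beta$ is nonnegative on every element and at least $c$ on those with a boundary facet.

This proves (b). It also proves (a) for $d=1$, and for $k=1$, where $\beta$ is a sum of barycentric coordinates. For $d=2$, consider a triangle with $n_v$ vertices and $n_e\le n_v$ edges on $\partial\Omega$. A vertex basis function has mean $\mu_0$, and the sum of the basis functions of a closed edge has mean $\mu_1$. The mean of $\beta$ is thus
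$$n_v\mu_0+n_e(\mu_1-2\mu_0)=(n_v-n_e)\mu_0+n_e(\mu_1-\mu_0).$$
By Lemma \ref{lem:signs}, $\mu_0=2\int_0^1t\ell\ge0$ and $\mu_1-\mu_0=2\int_0^1(1-2t)\ell>0$. This completes (a).

For (c), let $\Gamma\subset\partial\Omega$ be a facet of a coarse simplex $M$. Let $\lambda$ be the barycentric coordinate of $M$ that vanishes on $\Gamma$, and let $\varrho_\Gamma$ be the height of $M$ over $\Gamma$. The layer $\{x\in M:N\lambda\le1\}$ is a union of elements, at whose vertices $N\lambda\in\{0,1\}$. Outside a set of volume $\Oh(h^2)$ near the coarse faces of dimension $d-2$, the set $\Omega_h$ consists of these layers, and $\beta=\ell(N\lambda)$ on them. Hence
\begin{equation}\label{mass}
\int_\Omega D\beta=\frac{\omega_k}N\sum_\Gamma\varrho_\Gamma\int_\Gamma D\,dS+\Oh(h^{1+\theta}),
\end{equation}
and $\omega_k>0$.
\end{proof}

\begin{theorem}\label{thm:general}
Assume \eqref{B}. There are $h_0$ and $C$, depending only on $\Omega,\gamma,k,\sigma,c_0$, such that \eqref{scheme} has a unique solution for $h\le h_0$, and there is a number $c_h$ with
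\begin{align}
\Big|c_h+\frac{\int_\Omega Dr}{\int_\Omega D\beta}\Big|&\le Ch^\theta\frac{\|r\|_*}{|\Omega_h|},\label{g1}\\
\max_{x_i\in\Omega}|u_h(x_i)-u(x_i)-c_h|&\le C\big(h^\theta|c_h|+\|Kr\|_\infty\big),\label{g2}\\
\|u_h-u\|_\infty&\le C\big(|c_h|+\|r\|_\infty\big).\label{g3}
\end{align}
In particular, $\|u_h-u\|_\infty\le C(\|r\|_\infty+\|r\|_*/|\Omega_h|)$.
\end{theorem}
\begin{proof}
Let $u_h$ be any solution. Put $z=T(u_h-u)$, $c_h=\bar z$ and $w=z-c_h$. By \eqref{scheme}, $u_h-u$ equals $z$ at the interior nodes and vanishes at the boundary nodes. Thus $u_h-\Pi u=\Pi^0z$, that is,
\begin{equation}\label{rep}
u_h-u=c_h(1-\beta)+\Pi^0w-r .
\end{equation}
Applying $T$ and using $T1=1$, we obtain
\begin{equation}\label{erreq}
w=T(\Pi^0w-c_h\beta-r),\qquad\bar w=0 .
\end{equation}
By Lemma \ref{lem:core},
$$\Big|c_h\int_\Omega D\beta+\int_\Omega Dr\Big|\le Ch^\theta\big(|c_h|\,|\Omega_h|+\|r\|_*\big).$$
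For small $h$, condition \eqref{B} gives first $|c_h|\le C\|r\|_*/|\Omega_h|$ and then \eqref{g1}. The same lemma and \eqref{Kbeta} give $\|w\|_\infty\le C(h^\theta|c_h|+\|Kr\|_\infty)$. With \eqref{rep}, this proves \eqref{g2} and \eqref{g3}. For $u=0$ these estimates force $u_h=0$, so the square system \eqref{scheme} is nonsingular.
\end{proof}

\begin{remark}
Theorem \ref{thm:general} needs no smoothness. Let $d=1$, and take the symmetric graded mesh with vertices at distances $\frac{b-a}2(j/N)^q$, $0\le j\le N$, from the endpoints, where $q\ge1$. Suppose that $u\in C^{0,\alpha}[a,b]$ and $|u^{(k+1)}(x)|\le C\dist(x,\partial\Omega)^{\alpha-k-1}$, with $0<\alpha<1$. The $j$th element from an endpoint has length comparable to $N^{-q}j^{q-1}$, and $|r|\le CN^{-q\alpha}j^{q\alpha-k-1}$ on it. Summation gives
$$\|u_h-u\|_\infty\le CN^{-\min\{q\alpha,\,k+1-q\}},$$
with an extra factor $\log N$ when the two exponents coincide. For $k=1$ this is the bound of \cite[Theorem 4.5]{CMSW}.
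\end{remark}

\subsection{Global convergence rate on uniform meshes}

We can now prove the conjecture of \cite{CQSW}. Recall that $\kappa$ is defined by \eqref{kappa}.

\begin{theorem}\label{thm:uniform}
Let $d\ge1$, $k\ge1$, $0\le\gamma<d$ and $u\in C^{\kappa+1}(\overline\Omega)$. On uniform meshes with $h\le h_0$, the scheme \eqref{scheme} has a unique solution, and
$$\|u_h-u\|_{L^\infty(\Omega)}\le Ch^\kappa .$$
Moreover, uniformly over the interior nodes,
\begin{equation}\label{leading}
u_h(x_i)-u(x_i)=-\frac{\int_\Omega Dr}{\int_\Omega D\beta}+\Oh(h^{\kappa+\theta}).
\end{equation}
\end{theorem}
\begin{proof}
Theorem \ref{thm:general} applies by Lemma \ref{lem:B}(c). Here $\int_\Omega D\beta$ and $|\Omega_h|$ are comparable to $h$, and $\|r\|_\infty\le Ch^{k+1}$. For odd $k$, both assertions follow from \eqref{g1}--\eqref{g3}.

Let $k$ be even. Apply \eqref{shift} to \eqref{erreq} with $v=\sum_{j<n_0}H^jr$. Since $v-Hv=r-H^{n_0}r$, the pair
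$$\Big(w+\sum_{j<n_0}TH^jr,\ -c_h\beta-H^{n_0}r\Big)$$
satisfies \eqref{pair}. Lemma \ref{lem:core} and \eqref{trunc2} give
$$\Big|c_h\int_\Omega D\beta+\int_\Omega Dr\Big|\le Ch^\theta\big(h|c_h|+h^{k+2}\big).$$
By \eqref{trunc1} it follows that $|c_h|\le Ch^{k+1}$, and then that $c_h$ differs from the first term on the right of \eqref{leading} by $\Oh(h^{k+1+\theta})$. Now use \eqref{g2}, \eqref{g3} and the bound on $\|Kr\|_\infty$ in \eqref{trunc1}.
\end{proof}

On an interval, $D(x)=[(x-a)^{1-\gamma}+(b-x)^{1-\gamma}]/(1-\gamma)$, and the leading term can be evaluated.

\begin{theorem}\label{thm:constant}
Let $d=1$, let the mesh be equidistant, and let $u\in C^{\kappa+2}[a,b]$. Then, uniformly over the interior nodes,
$$u_h(x_i)-u(x_i)=\mathcal C_k(u)\,h^\kappa+\Oh(h^{\kappa+1-\gamma}),$$
where
$$\mathcal C_k(u)=\frac{|\nu_k|}{2\omega_kD(a)\,(\kappa+1)!}\times
\begin{cases}\displaystyle\int_a^bDu^{(k+1)}\,dx,&k\text{ odd},\\[8pt]
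\displaystyle\int_a^b\big(Du^{(k+2)}+(k+2)D'u^{(k+1)}\big)dx,&k\text{ even}.\end{cases}$$
For every $k$ and $\gamma$, the functional $\mathcal C_k$ is not identically zero on $C^\infty[a,b]$.
\end{theorem}
\begin{proof}
By \eqref{mass}, $\int_a^bD\beta=2\omega_kD(a)h+\Oh(h^{2-\gamma})$. In view of \eqref{leading}, it remains to expand $\int_a^bDr$. On an element $\tau$ with midpoint $y$, write $x=y+h(t-\frac12)$.

For odd $k$, we have $r=h^{k+1}u^{(k+1)}(y)\pi(t)/(k+1)!+\Oh(h^{k+2})$. Since $|D|_*\le Ch$,
$$\int_a^bDr=\frac{\nu_kh^{k+1}}{(k+1)!}\int_a^bDu^{(k+1)}+\Oh(h^{k+2}).$$

For even $k$, the symmetry of the nodes gives
$$r=\frac{h^{k+1}u^{(k+1)}(y)}{(k+1)!}\,\pi(t)+\frac{h^{k+2}u^{(k+2)}(y)}{(k+2)!}\Big(t-\frac12\Big)\pi(t)+\Oh(h^{k+3}).$$
The second term is treated as before, because $\int_0^1(t-\frac12)\pi=\nu_k$. For the first, put $\pi_1(t)=\int_0^t\pi$. It vanishes at $0$ and $1$ and has mean $-\nu_k$, so
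$$\int_\tau D\pi\,dx=-h\int_\tau D'\pi_1\,dx=h\nu_k\int_\tau D'\,dx+\varepsilon_\tau .$$
Here $|\varepsilon_\tau|\le Ch^{2-\gamma}$ on the two end elements, and $|\varepsilon_\tau|\le Ch^2\osc_\tau D'$ on the others. As $D'$ is monotone, $\sum_\tau|\varepsilon_\tau|\le Ch^{2-\gamma}$. Therefore
$$\int_a^bDr=\frac{\nu_kh^{k+2}}{(k+2)!}\int_a^b\big(Du^{(k+2)}+(k+2)D'u^{(k+1)}\big)+\Oh(h^{k+3-\gamma}).$$
Since $\nu_k<0$, the expansion follows in both cases.

For odd $k$, $\mathcal C_k(x^{k+1})>0$. For even $k$ and $v=u^{(k+1)}$, the integral in $\mathcal C_k(u)$ equals
$$D(b)v(b)-D(a)v(a)+(k+1)\int_a^bD'v .$$
It is positive if $v(b)=1$, $|v|\le1$, and $v$ is supported close enough to $b$.
\end{proof}

\begin{remark}
The order $\kappa$ is attained in every dimension. Take the unit cube with the Freudenthal--Kuhn mesh, and let $u$ depend only on the first coordinate. Then $r$ is the one-dimensional interpolation error. So $\int_\Omega Dr$ is the integral just computed, with $D$ replaced by its integral over cross sections, which is a positive function in $W^{1,1}(0,1)$. Approximating its derivative in $L^1$ by continuous functions gives the same expansion with remainder $o(h^{\kappa+1})$. The leading term is nonzero for the same choices of $u$.
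\end{remark}

\subsection{Global convergence rate on quasi-uniform meshes}

On an interval, a composite Newton--Cotes rule of even degree gains one order on every mesh. One might expect Theorem \ref{thm:uniform} to do the same. For a singular kernel it does not.

\begin{theorem}\label{thm:1d}
Let $d=1$, $k$ even and $u\in C^{k+2}[a,b]$. On quasi-uniform meshes with $h\le h_0$,
$$\|u_h-u\|_\infty\le Ch^{k+1-\gamma}.$$
For every even $k$ and $0<\gamma<1$, there is a quasi-uniform family with $h\to0$ on which the error for $u=x^{k+1}$ is at least $ch^{k+1-\gamma}$ in absolute value at every interior node.
\end{theorem}
\begin{proof}
Up to $\Oh(h^{k+2})$, the function $r$ has mean zero on each element. Since $|D|_*\le Ch$, it follows that $|\int_a^bDr|\le Ch^{k+2}$. Lemma \ref{lem:B}(a) and Theorem \ref{thm:general} give $|c_h|\le Ch^{k+1-\gamma}$ and the upper bound. The lower bound is proved in three steps.

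\emph{Step 1: reduction to a quadrature error.} For $u=x^{k+1}$ we have $r=h_\tau^{k+1}\pi(t)$ on each element $\tau$, where $t\in[0,1]$ is the local coordinate. For any interval $\tau$, let $\Psi_\tau$ be the convolution of this function on $\tau$ with $|x|^{-\gamma}$. Since $\int_0^1\pi=0$,
\begin{equation}\label{Psi}
|\Psi_\tau(x)|\le Ch_\tau^{k+2-\gamma}\big(1+\dist(x,\tau)/h_\tau\big)^{-1-\gamma}.
\end{equation}
Hence $Kr=\sum_\tau\Psi_\tau$ is $\Oh(h^{k+2-\gamma})$. By \eqref{shift} and \eqref{erreq}, the pair $(w+Tr,\,-c_h\beta-Hr)$ satisfies \eqref{pair}, and Lemma \ref{lem:core} gives
$$c_h\int_a^bD\beta+\int_a^bDHr=\Oh(h^{k+3-2\gamma}).$$
By \eqref{sym}, $\int_a^bDHr=\int_a^bDr+\int_a^bD(\Pi^0-I)D^{-1}Kr$. The last integral differs from $\int_a^b(\Pi-I)Kr$ by at most $C(|D|_*+|\Omega_h|)\|Kr\|_\infty$. As $0<\gamma<1$, we conclude that
\begin{equation}\label{second}
c_h\int_a^bD\beta=-\int_a^b(\Pi-I)Kr+o(h^{k+2-\gamma}).
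\end{equation}

\emph{Step 2: a periodic mesh without reflection symmetry.} Let $0<\delta<1$. Consider the mesh of $\R$ with period $2+\delta$ that is generated by $\tau_1=[-1,0]$, $\tau_2=[0,\delta]$ and $n$ equal parts of $[\delta,1+\delta]$. Let $\Psi^{(1)}$, $\Psi^{(2)}$ and $\Psi^{(3)}$ be the sums of $\Psi_\tau$ over the periodic translates of $\tau_1$, of $\tau_2$, and of the remaining elements. By \eqref{Psi} these functions are continuous and periodic, and
$$\|\Psi^{(2)}\|_\infty\le C\delta^{k+2-\gamma},\qquad\|\Psi^{(3)}\|_\infty\le Cn^{-(k+2-\gamma)}.$$
Let $\Psi$ be their sum, and put
$$\Phi=\int_{-1}^{1+\delta}(\Pi-I)\Psi,\qquad E_\tau[v]=\int_\tau(\Pi-I)v .$$
We claim that $\Phi\ne0$ for suitable $\delta$ and $n$. The functions $\Psi^{(1)}$ and $\Psi^{(2)}$ do not depend on $n$, so their quadrature errors on $[\delta,1+\delta]$ tend to zero as $n\to\infty$. Also $E_{\tau_1}[\Psi^{(1)}]=0$, because $\Psi^{(1)}$ is odd about the midpoint of $\tau_1$. Thus
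$$\lim_{n\to\infty}\Phi=E_{\tau_2}[\Psi^{(1)}]+\Oh(\delta^{k+2-\gamma}).$$
For $\xi\ge0$ we have $\Psi_{\tau_1}(\xi)=-\int_0^1\pi(t)(\xi+t)^{-\gamma}dt$. Two integrations by parts give
$$(1-\gamma)(2-\gamma)\Psi_{\tau_1}(\xi)=-\pi'(0)\xi^{2-\gamma}+\pi'(1)(\xi+1)^{2-\gamma}-\int_0^1\pi''(t)(\xi+t)^{2-\gamma}dt .$$
The last two terms have bounded second derivatives on $[0,1]$. The other translates of $\tau_1$ are at distance at least one from $\tau_2$, so $\Psi^{(1)}-\Psi_{\tau_1}$ has a second derivative on $\tau_2$ that is bounded uniformly in $\delta$. All these terms contribute $\Oh(\delta^3)$ to $E_{\tau_2}$. Since $k+2-\gamma>3$, we obtain
$$\lim_{n\to\infty}\Phi=-\frac{\pi'(0)\,\varphi(0)}{(1-\gamma)(2-\gamma)}\,\delta^{3-\gamma}+\Oh(\delta^3),\qquad
\varphi(\varepsilon):=E_{[0,1]}\big[(\xi+\varepsilon)^{2-\gamma}\big].$$

Clearly $\pi'(0)\ne0$. For even $k$, the Newton--Cotes error formula \cite[Chapter 7, Section 1]{IK} states that $E_{[0,1]}[v]=a_kv^{(k+2)}(\zeta)$ for $v\in C^{k+2}[0,1]$, with some $\zeta\in[0,1]$ and a constant $a_k\ne0$. It shows that $\varphi(\varepsilon)\to0$ as $\varepsilon\to\infty$, and that
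$$\varphi'(\varepsilon)=(2-\gamma)E_{[0,1]}\big[(\xi+\varepsilon)^{1-\gamma}\big]\ne0\qquad\text{for }\varepsilon>0.$$
So the continuous function $\varphi$ is strictly monotone on $[0,\infty)$, and $\varphi(0)\ne0$. We fix first a small $\delta$ and then a large $n$ such that $\Phi\neq0$.

\emph{Step 3: scaling.} Map $N$ periods onto $[a,b]$ by $x=a+h(\xi+1)$, where $h=(b-a)/((2+\delta)N)$. These meshes are quasi-uniform. Applying \eqref{Psi} to the elements outside $[a,b]$, we get
$$Kr(x)=h^{k+2-\gamma}\Big[\Psi(\xi)+\Oh\big((1+\dist(x,\partial\Omega)/h)^{-\gamma}\big)\Big].$$
The remainder has norm $\|\cdot\|_*$ of order $h^{k+2}$. Hence
$$\int_a^b(\Pi-I)Kr=\frac{b-a}{2+\delta}\,\Phi\,h^{k+2-\gamma}+\Oh(h^{k+2}).$$
By \eqref{second}, $|c_h|\ge ch^{k+1-\gamma}$ for small $h$. By \eqref{g2}, the error at every interior node is $c_h(1+o(1))$.
\end{proof}

For $d=2$, Lemma \ref{lem:B}(a) and Theorem \ref{thm:general} give the rate $\Oh(h^k)$ on quasi-uniform meshes. The next example shows that even degrees gain nothing in general.

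\begin{example}\label{ex:2d}
Let $k$ be even, $\Omega=(0,1)^2$ and $u(x,y)=x^{k+1}$. Divide the unit square into four triangles by joining its corners to $(\alpha,\frac12)$, where $0<\alpha<1$. Tile $\Omega$ with $N^2$ scaled copies of this pattern. Then $r$ has period $1/N$ in both variables, so
$$\int_\Omega Dr=N^{-k-1}\Big(S(\alpha)\int_\Omega D+o(1)\Big),$$
where $S(\alpha)$ is the integral of $r$ for $N=1$.

Let $F(\alpha_1,\alpha_2,\alpha_3)$ be the mean of $r$ over a triangle whose vertices have abscissae $\alpha_1,\alpha_2,\alpha_3$. In barycentric coordinates $u=(\sum\alpha_i\lambda_i)^{k+1}$. Hence $F$ is a homogeneous polynomial of degree $k+1$, invariant under a common shift of its arguments, and $F(0,0,1)=2\int_0^1(1-t)\pi=-2\nu_k$. It follows that
$$S(\alpha)=\nu_k\big[(1-\alpha)^{k+2}-\alpha^{k+2}\big]+\tfrac12F(0,1,\alpha).$$
The coefficient of $\alpha^{k+1}$ is $-(k+3)\nu_k\ne0$, so we can choose $\alpha$ with $S(\alpha)\ne0$. By \eqref{g1} and \eqref{g2}, the nodal error then has exact order $h^k$, for every $0\le\gamma<2$.
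\end{example}

In higher dimensions solvability itself can fail. The numbers $\mu_j$ in \eqref{mu}, which depend only on $d$ and $k$, decide when this happens.

\begin{theorem}\label{thm:dichotomy}
Let $d\ge1$, $k\ge1$ and $0\le\gamma<d$.
\begin{enumerate}
\item[(a)] If $\mu_0,\dots,\mu_{d-1}\ge0$, then on every quasi-uniform family the scheme \eqref{scheme} is uniquely solvable for small $h$, and $\|u_h-u\|_\infty\le Ch^k$ for $u\in C^{k+1}(\overline\Omega)$.
\item[(b)] If some $\mu_j<0$, then every $\Omega$ has a quasi-uniform family of meshes with $h\to0$ on which the matrix of \eqref{scheme} is singular.
\end{enumerate}
Case (a) occurs if $d\le2$, if $k=1$, and if $d=3$ and $k$ is odd. Case (b) occurs whenever $d\ge3$ and $k$ is even.
\end{theorem}
\begin{proof}
Part (a) follows from Lemma \ref{lem:B}(b) and Theorem \ref{thm:general}. The list of cases follows from Lemma \ref{lem:signs}, together with $\ell\ge0$ for $k=1$.

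For (b), fix $j_*$ with $\mu_{j_*}<0$ and start from a uniform mesh. Let $\alpha\in[\delta,1-\delta]$, with $\delta>0$ to be chosen. In an element of type $j\ne j_*$, insert the point whose barycentric coordinates are $\alpha/(j+1)$ at the $j+1$ boundary vertices and $(1-\alpha)/(d-j)$ at the others. Joining it to the facets produces $d+1$ simplices and preserves conformity. Those that omit a boundary vertex have type $j-1$, or miss $\partial\Omega$ if $j=0$, and they take up the fraction $\alpha$ of the volume. The others have type $j$.

Perform $d$ rounds of this operation, each on all elements that have a type different from $j_*$. The resulting meshes have the same combinatorial structure for all $\alpha$ and depend continuously on $\alpha$. For fixed $\delta$ they are quasi-uniform, uniformly in $N$ and $\alpha$.

Consider an original element of type $j$. For $\alpha=\delta$, at least the fraction $(1-\delta)^d$ of its volume keeps type $j$, so the mean of $\beta$ over it is $\mu_j+\Oh(\delta)$. In the same way, for $\alpha=1-\delta$ the mean is $\mu_{j_*}+\Oh(\delta)$ if $j\ge j_*$, and $\Oh(\delta)$ if $j<j_*$. The original elements of type $d-1$ have total volume at least $ch$. Using Lemmas \ref{lem:D} and \ref{lem:B}(c), we can fix $\delta$ so that, for all large $N$,
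\begin{equation}\label{signchange}
\int_\Omega D\beta\ge ch\quad\text{for }\alpha=\delta,\qquad\int_\Omega D\beta\le-ch\quad\text{for }\alpha=1-\delta .
\end{equation}

Fix a large $N$, and suppose that the matrix is nonsingular for all $\alpha\in[\delta,1-\delta]$. Let $v\in V_h$ vanish at the boundary nodes and satisfy $Lv=D$ at the interior nodes. Put $z=T(v+1)$, so that $v=\Pi^0z$. The mean $\bar z$ is a continuous function of $\alpha$. The pair $(z-\bar z,\,1-\bar z\beta)$ satisfies \eqref{pair}. Lemma \ref{lem:core}, which does not use \eqref{B}, gives
$$\Big|\int_\Omega D-\bar z\int_\Omega D\beta\Big|\le Ch^\theta\big(1+h|\bar z|\big).$$
For small $h$ this shows that $\bar z$ never vanishes. With \eqref{signchange}, it also shows that $\bar z>0$ for $\alpha=\delta$ and $\bar z<0$ for $\alpha=1-\delta$. This is a contradiction, so for each large $N$ some $\alpha$ gives a singular matrix.
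\end{proof}

\begin{remark}
These losses come from the way the boundary values are imposed. They disappear if the null space is removed by a rank-one modification, a classical device for such equations \cite{Atk67}. Fix one boundary node $x_*$, and seek $(\tilde u_h,\lambda)\in V_h\times\R$ with
$$L\tilde u_h(x_i)+\lambda D(x_i)=f(x_i)\quad\text{at all nodes},\qquad\tilde u_h(x_*)=u(x_*).$$
Then $z=T(\tilde u_h-u-\lambda)$ satisfies $\tilde u_h-u=\Pi z-r$ and $z(x_*)=0$. Lemma \ref{lem:core} holds with $\Pi$ in place of $\Pi^0$, by the same proof. Applied to $(z-\bar z,\,-r-\lambda)$, it gives $|\lambda|+\|z-\bar z\|_\infty\le C\|r\|_\infty$ for small $h$. So this scheme is uniquely solvable, and $\|\tilde u_h-u\|_\infty\le C\|u-\Pi u\|_\infty$, for all $d$ and $k$ on every sufficiently fine mesh satisfying \eqref{mesh}.
\end{remark}

\section{Comparison with numerical results}

Theorem \ref{thm:constant} can be checked against the errors reported in \cite[Example 5.2]{CQSW}, where $\Omega=(0,1)$ and $u=e^x$. We have $\omega_1=\frac12$, $\nu_1=-\frac16$, $\omega_2=\frac16$ and $\nu_2=-\frac1{120}$. Hence
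$$\mathcal C_1(u)=\frac{S_\gamma}{12},\qquad\mathcal C_2(u)=\frac{4(e-1)-3S_\gamma}{960},\qquad
S_\gamma=\int_0^1\big(x^{1-\gamma}+(1-x)^{1-\gamma}\big)e^x\,dx .$$
Table \ref{tab} lists the published errors divided by $h^\kappa$, together with these constants. For $\gamma=0.7$ the gap is roughly halved when $h$ is divided by $8$. This agrees with the predicted relative remainder $\Oh(h^{1-\gamma})$, since $8^{-0.3}\approx0.54$.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
$k$&$\gamma$&$h=1/16$&$h=1/128$&$|\mathcal C_k(u)|$\\
\midrule
1&0&0.1432&0.1432&0.1432\\
1&0.3&0.1708&0.1690&0.1682\\
1&0.7&0.2343&0.2270&0.2198\\
\midrule
2&0&1.790e-03&1.787e-03&1.790e-03\\
2&0.3&1.040e-03&9.074e-04&8.531e-04\\
2&0.7&1.897e-03&1.519e-03&1.083e-03\\
\bottomrule
\end{tabular}
\caption{Maximum nodal errors from \cite{CQSW} divided by $h^\kappa$, and their limits from Theorem \ref{thm:constant}.}
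\label{tab}
\end{table}

\section{Conclusion}

On uniform meshes, collocation of degree $k$ for \eqref{model} converges with the exact order $k$ for odd $k$ and $k+1$ for even $k$, in every dimension and for all $0\le\gamma<d$. This proves the conjecture of \cite{CQSW}. The additional order for even $k$ depends on the symmetry of the mesh. Without it the order drops to $k+1-\gamma$ in one dimension and to $k$ in two, and in three or more dimensions the scheme can break down.

Our solvability results require $h\le h_0$, whereas diagonal dominance gives solvability for every $h$ in the two cases treated in \cite{CQSW}. We do not know whether this restriction is needed for $k\ge3$ on equidistant meshes. Nonintegrable kernels, including the case $d=\gamma=1$ computed in \cite{TWW}, are not covered by the argument.

\end{document}
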